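\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\minH}{H_\infty}
\newcommand{\sminH}{H_\infty^{\eps}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\WCond}{\mathsf{wCond}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Seed}{\mathsf{Seed}}
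\newcommand{\lab}{\operatorname{lab}}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Optimal Condensers Against Online Adversaries for Every Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform online non-oblivious symbol fixing (oNOSF) source has $\ell$ blocks of $n$ bits. At least $g$ blocks are uniform and independent, and every other block is chosen by an adversary who has seen the blocks before it. Chattopadhyay, Gurumukhani, Ringach and Servedio [CCC'26] gave explicit condensers with error $\eps$ for these sources when $g\ge0.51\ell$ and $n\ge\poly(\log(\ell)/\eps)$. They asked for an explicit construction with constant $n$, and conjectured that for $n=1$ the entropy rate cannot be increased at all.

We remove the restriction on the block length. For constants $\gamma,\eta>0$, every $n\ge1$ and every $\eps$, we construct an explicit condenser for $g\ge(1/2+\gamma)\ell$ that outputs $(2\gamma-\eta)\ell n$ bits with entropy gap $O(\log(\ell n/\eps))$. The case $n=1$ disproves the conjecture.

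We also prove matching lower bounds. The constant $2\gamma$ in the output length cannot be improved, and the gap is optimal up to a constant factor whenever at least a third of the blocks are bad. For any constant fraction of bad blocks and sufficiently small constant error, the gap must grow with the output length.
\end{abstract}

\section{Introduction}

Algorithms and protocols are usually analyzed with uniform random bits, but they may have to run on bits that an adversary helped to produce. A basic example is a public string to which many parties contribute in turn, so that a dishonest party can read the earlier contributions before making its own. It is often impossible to turn such a string into uniform bits. The next best thing is to \emph{condense} it into a string that lacks only a few bits of entropy. Lacking $\Delta$ bits multiplies the probability of any event by at most $2^\Delta$, so rare failures remain rare.

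The min-entropy of a random variable $\Z$ is $\minH(\Z)=-\log\max_z\Pr[\Z=z]$. Its smooth min-entropy $\sminH(\Z)$ is the largest min-entropy of a distribution on the same domain within statistical distance $\eps$ of $\Z$.

\begin{definition}
A function $\Cond$ with values in $\zo^m$ is a \emph{condenser with entropy gap $\Delta$ and error $\eps$} for a family of sources if $\sminH(\Cond(\X))\ge m-\Delta$ for every source $\X$ in the family.
\end{definition}

The example above is modeled by the following family.

\begin{definition}
A \emph{uniform $(g,\ell,n)$-oNOSF source} is a sequence of $\ell$ blocks in $\zo^n$, among which a fixed but unknown set of at least $g$ blocks is \emph{good}. The good blocks are uniform and independent. Each remaining \emph{bad} block is a function of the blocks that precede it. When $n=1$ we speak of an online non-oblivious bit-fixing (\emph{oNOBF}) source.
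\end{definition}

Cutting each block into single bits preserves the fraction of good blocks, so $n=1$ is the hardest case.

\paragraph{Our results at a glance.}
We construct explicit condensers with logarithmic entropy gap for every block length, including $n=1$, whenever the fraction of good blocks is a constant above $1/2$. We then show that their output length is asymptotically optimal, and that their gap is optimal up to a constant factor when at least a third of the blocks are bad.

\paragraph{Organization.}
We review earlier results in Section~\ref{sec:previous} and state ours in Section~\ref{sec:results}. Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects the tools we cite. The condenser is constructed in Section~\ref{sec:explicit} and the lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:open} lists open problems.

\subsection{Previous Work}\label{sec:previous}

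\paragraph{Extractors.}
Aggarwal, Obremski, Ribeiro, Siniscalchi and Visconti \cite{AORSV20} introduced these sources under the name SHELA. They showed that extraction with small error is impossible even when $99\%$ of the blocks are good. The extractors of \cite{CGRS26} tolerate a $o(1)$ fraction of bad blocks.

\paragraph{Condensers.}
Chattopadhyay, Gurumukhani and Ringach \cite{CGR24} showed that the output entropy rate cannot be pushed beyond $1/2$ when $g=\ell/2$. For $g>\ell/2$, they showed that good condensers exist if $n\ge2^{\omega(\ell)}$.

The closest work to ours is that of Chattopadhyay, Gurumukhani, Ringach and Servedio \cite{CGRS26}. For $g=(1/2+\gamma)\ell$, they obtained:
\begin{itemize}
\item as their main theorem, an explicit condenser for $n\ge\poly(\log(\ell)/\eps)$, with output length up to $\gamma\ell n/3$ and gap $\poly(\log(\ell)/\eps)\cdot\log n$;
\item an explicit condenser with logarithmic dependence on $1/\eps$, for $n$ exponential in $\ell$;
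\item a non-explicit condenser that is useful once $n$ is a large constant, with gap linear in $\ell$.
\end{itemize}
They asked for explicit condensers with constant block length, and for condensers with constant gap. They also conjectured that no condenser increases the entropy rate of oNOBF sources.

\paragraph{Related models.}
Chor--Goldreich sources, in which every block has entropy given the past, can be condensed explicitly \cite{DMOZ23,GLZ24}. These results do not give a small gap when a long suffix of the source is entirely bad. Condensing oNOSF sources is also a case of random selection in the full-information model \cite{GGL98,SV08}. The known protocols for electing a leader against a linear number of faults, such as \cite{RZ01,Fei99}, let players speak in several rounds; see \cite{CGRS25} for recent bounds. In an oNOBF source each player sends one bit, once, in a fixed order.

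\subsection{This Work: Condensers for Every Block Length}\label{sec:results}

\subsubsection{Explicit Condensers}

\begin{thm}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Fix constants $\gamma,\eta>0$. For all $\ell,n\ge1$ and $\eps\le1/2$, there is an explicit condenser for uniform $((1/2+\gamma)\ell,\ell,n)$-oNOSF sources with output length $(2\gamma-\eta)\ell n$, entropy gap $O(\log(\ell n/\eps))$ and error $\eps$.
\end{thm}

This improves the main theorem of \cite{CGRS26} in block length, gap, dependence on the error and output length. It also improves on the non-explicit bounds, as Table~\ref{tab} shows.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Reference & Block length $n$ & Entropy gap & Explicit\\
\midrule
\cite{CGR24} & $2^{\omega(\ell)}$ & $O(\log(n/\eps))$ & no\\
\cite{CGRS26} & a large constant & $O(\ell+\log(n/\eps))$ & no\\
\cite{CGRS26} & $2^{O(\ell)}\log(1/\eps)$ & $2^{O(\ell)}\log(n/\eps)$ & yes\\
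\cite{CGRS26} & $\poly(\log(\ell)/\eps)$ & $\poly(\log(\ell)/\eps)\cdot\log n$ & yes\\
Theorem~\ref{thm:intro} & $1$ & $O(\log(\ell n/\eps))$ & yes\\
\bottomrule
\end{tabular}
\caption{Condensers for $g=0.51\ell$. The second column is the block length from which each result applies.}\label{tab}
\end{table}

Taking $n=1$ disproves the conjecture of \cite{CGRS26}.

\begin{corollary}
There is an explicit condenser for oNOBF sources with $0.51\ell$ good bits out of $\ell$ that outputs $\lfloor0.019\ell\rfloor$ bits, with error $1/\ell$ and entropy rate $1-O(\log(\ell)/\ell)$.
\end{corollary}

\subsubsection{Lower Bounds}

Write $\log^{(j)}$ for the $j$-fold iterated logarithm.

\begin{thm}[Informal version of Theorem~\ref{thm:lower}]
Consider a condenser with $m$ output bits, gap $\Delta$ and error $\eps$ that tolerates $\beta\ell$ bad blocks, where $0<\beta\le1/2$ is constant and $\eps$ is below a small constant depending on $\beta$.
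\begin{enumerate}
\item The output length satisfies $m\le(1-2\beta)\ell n+2\Delta+O(1)$.
\item If $\beta\ge1/3$ and $\eps\ge2^{-m}$, then $\Delta\ge\Omega(\log(m/\eps))-O(1)$.
\item If $\beta\ge1/r$ for a constant integer $r\ge3$, then $\Delta\ge\frac14\log^{(r-2)}m-O(1)$.
\end{enumerate}
\end{thm}

For $\beta=1/2-\gamma$, the first item matches the output length of Theorem~\ref{thm:intro}. The second matches its gap when $\gamma\le1/6$, which includes $g=0.51\ell$. The third answers the question of constant gap negatively, for a constant fraction of bad blocks, small error and growing output length.

\section{Proof Overview}\label{sec:overview}

We treat the source as $N=\ell n$ single bits. As in \cite{CGR24,CGRS26}, we cut it into two parts $(\A,\B)$ and apply a seeded condenser to $\A$, with a seed derived from the source itself. The gap will be proportional to the seed length. We therefore need a seed of $O(\log(N/\eps))$ bits with constant entropy rate given $\A$, and an explicit condenser that can use so weak a seed.

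\subsection{Compressing a Source with One-Bit Blocks}

Following Russell and Zuckerman \cite{RZ01}, the construction of \cite{CGRS26} reduces part of the source to a short string of constant entropy rate, and feeds this string to a sampler that picks a small committee of later positions. The reduction needs long blocks. Our main new tool is a replacement that works for single bits.

Shrinking by a constant factor is easy. Replace each group of $b$ consecutive bits by its majority. If most bits of a group are good, then each answer has probability at least $2^{-b}$, so a constant entropy rate survives.

This lets us pass entropy forward in time. A short string of constant entropy rate selects a small committee in a later interval, which may be much longer. If the interval has a good majority, so does the committee. Shrinking the committee's bits then gives a new string, as short as the first one. The difficulty is to get started, since we do not know which short intervals have a good majority, and there are too many to use them all at once.

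We run the process at all places and all scales simultaneously. Each interval concatenates the strings of a constant number of shorter intervals that end just before it, and uses the result to select its committee. Concatenation lowers the entropy rate, but the committee's fresh bits restore it. A discrete form of Riesz's rising sun lemma \cite{Rie32} provides one chain of intervals, from the smallest scale to the largest, that all have a good majority. One such chain is enough. Hierarchies of committees have been used before for leader election \cite{KSSV06}, with players who speak many times. Here the order of the intervals ensures that each committee is chosen before any of its members speaks.

Making this explicit needs one more step. An explicit sampler needs more samples when the entropy rate is lower, while shrinking more samples by majority lowers the rate further. We break this circle by running the construction twice. The first run uses optimal, non-explicit samplers and yields a constant-size function whose output rate does not depend on how much it shrinks. The second run uses that function in place of majority.

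\subsection{Condensing with Weak Seeds}

A seeded extractor still condenses when its seed depends on the source, provided that the seed has conditional entropy rate close to $1$ (see \cite{BCDT19,GLZ24}). Our seeds have a small constant rate. Raz's condenser \cite{Raz05} expands such a seed into a constant number of rows, almost all of high rate. We would like to XOR one extractor output per row, but the rows are correlated and the outputs could cancel.

We give each row its own piece of the source and use two seeds. The first seed shrinks the pieces to geometrically decreasing lengths. The second produces the strings to be XORed. To analyze one piece, we fix the earlier pieces and take a union bound over the later ones, which are now short. XORs of extractors with geometrically separated lengths also appear in \cite{GLZ24,CGRS26}.

Obtaining several seeds is easy, because a seed remains unpredictable given a much shorter one, even if both come from the same bits. We use this again to collect nearly all the entropy of $\A$, by repeated extraction in the manner of \cite{WZ99}.

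\subsection{Lower Bounds}

We adapt the backward induction of Sanghvi and Vadhan \cite{SV08} for two-party random selection. Suppose that, at some point in the source, the output is nearly confined to a short list determined by the past. An adversary who controls the preceding blocks can choose among these lists. If it has many essentially disjoint choices, then one of them lies inside a random sparse set, which contradicts the small gap. So the output was already confined to a list, exponentially longer, before those blocks. Repeating this until the start of the source bounds the output length.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$. We write $(a,b]$ for the set of integers $\{a+1,\dots,b\}$, and $x_P$ for the bits of $x$ in positions $P$, listed in increasing order. The \emph{density} of $S\subseteq\zo^m$ is $\mu(S)=|S|/2^m$. \emph{Explicit} means computable in polynomial time, for fixed values of the parameters that are called constants.

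\subsection{Basic Probability Notions}

\begin{fact}\label{fact:tests}
Let $\Z$ take values in $\zo^m$ and let $\Delta\ge0$. If $\Pr[\Z\in S]\le\eps$ whenever $\mu(S)\le2^{-\Delta}$, then $\sminH(\Z)\ge m-\Delta$. Conversely, if $\sminH(\Z)\ge m-\Delta$, then $\Pr[\Z\in S]\le\eps+2^\Delta\mu(S)$ for every $S$.
\end{fact}
\begin{proof}
The strings of probability above $2^{\Delta-m}$ form a set of density at most $2^{-\Delta}$. They therefore have total probability at most $\eps$, and we move their excess probability to other strings. The converse follows from the definitions.
\end{proof}

For our constructions we allow bad bits to be randomized. That is, $\X\in\zo^N$ is an \emph{oNOBF source with good set $G\subseteq[N]$} if, for every $i\in G$, the bit $\X_i$ is uniform conditioned on any fixing of $\X_1,\dots,\X_{i-1}$. Read bit by bit, a uniform $(g,\ell,n)$-oNOSF source is an oNOBF source with $N=\ell n$ and $|G|\ge gn$.

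\begin{fact}\label{fact:restrict}
Let $\X$ be an oNOBF source with good set $G$, and let $P\subseteq(a,N]$. Conditioned on any fixing of $\X_1,\dots,\X_a$, the string $\X_P$ is an oNOBF source in which the positions of $G\cap P$ are good. In particular, its min-entropy is at least $|G\cap P|$.
\end{fact}
\begin{proof}
A good bit is uniform given all earlier bits, and hence given any subset of them. For the last statement, multiply the conditional probabilities.
\end{proof}

\subsection{Condensers and Extractors}

A function $E:\zo^p\times\zo^e\to\zo^m$ is a \emph{$(k,\eps)$-extractor} if $E(\X,\U)$ is $\eps$-close to uniform whenever $\minH(\X)\ge k$ and $\U$ is an independent uniform seed. It is \emph{strong} if the pair $(\U,E(\X,\U))$ is $\eps$-close to uniform. We rely on three published constructions.

\begin{theorem}[{\cite[Theorem 1.5]{GUV09}}]\label{thm:guv}
There is a universal constant $c_0\ge1$ such that, for all $p\ge2m\ge2$ and $0<\eps<1$, there is an explicit $(2m,\eps)$-extractor from $p$ bits to $m$ bits with seed length at most $c_0\log(p/\eps)$.
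\end{theorem}

\begin{theorem}[\cite{Zuc07}]\label{thm:zuc}
For all constants $\delta,\theta\in(0,1)$ there is a constant $c$ such that, for all large $t$, there is an explicit strong $(\delta t,\theta)$-extractor on $t$-bit inputs with at least $\delta t/2$ output bits and at most $ct$ possible seeds.
\end{theorem}

\begin{theorem}[\cite{Raz05}]\label{thm:raz}
For all constants $\delta,\rho,\theta\in(0,1)$ there is a constant $K$ such that, for all large $d$, there is an explicit $\Gamma:\zo^d\times[K]\to\zo^e$ with $e=\Theta(d)$ and the following property. If $\minH(\Y)\ge\delta d$ and $\mathbf{j}\in[K]$ is uniform and independent of $\Y$, then $\Gamma(\Y,\mathbf{j})$ is $\theta$-close to having min-entropy at least $(1-\rho)e$.
\end{theorem}

We use these results in counting form, through the standard argument of \cite{Zuc97}. Throughout, $\alpha=1/(2c_0)$.

\begin{lemma}\label{lem:guv}
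If $p\ge2m$ and $e\ge(\log p)/\alpha$, there is an explicit $E:\zo^p\times\zo^e\to\zo^m$ such that, for every $S$ with $\mu(S)\le2^{-\alpha e}$, at most $2^{2m}$ strings $x$ satisfy $\Pr_\sigma[E(x,\sigma)\in S]>2\cdot2^{-\alpha e}$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:guv} with error $2^{-\alpha e}$. Its seed has at most $e$ bits, and we ignore any further seed bits. If there were more than $2^{2m}$ such strings, the extractor would fail on the uniform distribution over them.
\end{proof}

\begin{lemma}\label{lem:raz}
For all constants $\delta,\theta\in(0,1)$ there is a constant $K$ such that, for all large $d$, there is an explicit $\Gamma:\zo^d\times[K]\to\zo^e$ with $e=\Theta(d)$ and the following property. For every $T$ with $\mu(T)\le2K\cdot2^{-\alpha e}$, at most $2^{\delta d}$ strings $y$ have $\Gamma(y,j)\in T$ for more than $\theta K$ indices $j$.
\end{lemma}
\begin{proof}
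Apply Theorem~\ref{thm:raz} with $\rho=\alpha/2$ and error $\theta/2$. If there were more such strings, the uniform distribution $\Y$ over them would give $\theta<\Pr[\Gamma(\Y,\mathbf{j})\in T]\le\theta/2+2K2^{-\alpha e/2}$. This is false for large $d$.
\end{proof}

\subsection{Samplers}

\begin{definition}
A map $\Samp:\zo^t\to\binom{[w]}{D}$ is a \emph{$(k,\theta)$-sampler} if, for every $G\subseteq[w]$, at most $2^k$ seeds $u$ satisfy $|\Samp(u)\cap G|/D<|G|/w-\theta$. We say that these seeds \emph{fail} for $G$.
\end{definition}

\begin{lemma}\label{lem:samp}
Let $D\le w$ be powers of two.
\begin{enumerate}
\item If $t\ge1$, $D\ge t/\theta^2$, and $k\ge\log w$ is an integer, then a $(k,\theta)$-sampler $\zo^t\to\binom{[w]}{D}$ exists.
\item For all constants $\delta,\theta\in(0,1)$ there is a constant $c$ such that, if $t$ is large, $D\ge ct$ and $\log w\le\delta t/2$, then there is an explicit $(\delta t,\theta)$-sampler $\zo^t\to\binom{[w]}{D}$.
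\end{enumerate}
\end{lemma}
\begin{proof}
Cut $[w]$ into $D$ equal segments. Both samplers choose one position in each segment.

For the first item, make all choices independently and uniformly. By Hoeffding's inequality, a given seed fails for a given $G$ with probability at most $\exp(-2\theta^2D)\le\exp(-2t)$. The probability that some $G$ has $2^k$ failing seeds is at most
\[
2^w\big(2^t\exp(-2t)\big)^{2^k}\le\big(2^{t+1}\exp(-2t)\big)^{2^k}<1 .
\]

For the second item, take the extractor $E$ of Theorem~\ref{thm:zuc}, pad its seed to $\log D$ bits, and truncate its output to $\log(w/D)$ bits. On input $u$, choose position $E(u,i)$ of segment $i$. If more than $2^{\delta t}$ strings $u$ failed for $G$, then for $u$ uniform among them and $i$ uniform, the test $G$ would distinguish $(i,E(u,i))$ from uniform with advantage greater than $\theta$.
\end{proof}

\section{Explicit Condensers for Every Block Length}\label{sec:explicit}

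In this section we prove our main theorem.

\begin{theorem}\label{thm:main}
For all constants $0<\gamma\le1/2$ and $0<\eta<2\gamma$ there is a constant $C$ such that the following holds. For all $\ell,n\ge1$ and $0<\eps\le1/2$, there is an explicit $\Cond:(\zo^n)^\ell\to\zo^m$ with $m=\lfloor(2\gamma-\eta)\ell n\rfloor$ such that every uniform $(g,\ell,n)$-oNOSF source $\X$ with $g\ge(1/2+\gamma)\ell$ satisfies
\[
\sminH(\Cond(\X))\ge m-C\log(\ell n/\eps).
\]
\end{theorem}

The proof has two ingredients. In their statements $N\ge2$, and $C$ is a sufficiently large integer, so the hypotheses force $N$ and the other lengths to be large. The first ingredient produces a short seed that is hard to predict from the first part of the source.

\begin{lemma}\label{lem:seed}
For all constants $\gamma,\zeta\in(0,1/2]$ there is a constant $C$ such that the following holds. Let $k$ be an integer with $C\log N\le k\le N/C$, and let $N=N_1+N_2$ with $N_1,N_2\ge\zeta N$. There is an explicit $\Seed_k:\zo^N\to\zo^{Ck}$ with the following property. Let $\X=(\A,\B)\in\zo^{N_1}\times\zo^{N_2}$ be an oNOBF source with at least $(1/2+\gamma)N$ good bits, at least $\zeta N$ of which lie in $\B$. Then for every family of sets $(T_a)_{a\in\zo^{N_1}}$, each of size at most $2^k$,
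\[
\Pr[\Seed_k(\X)\in T_{\A}]\le2^{-k}.
\]
\end{lemma}

We prove this in Sections~\ref{sec:seed} and~\ref{sec:comp}. The second ingredient is a condenser that takes two weak seeds. It avoids any sparse set unless one of its three inputs is exceptional given the previous ones.

\begin{lemma}\label{lem:wcond}
For all constants $\zeta,\delta\in(0,1)$ there is a constant $C$ such that the following holds. If $m\le N/C$ and $C\log N\le d_1,d_2\le m/C$, there is an explicit
\[
\WCond:\zo^N\times\zo^{d_1}\times\zo^{d_2}\to\zo^m
\]
with the following property. For every $S\subseteq\zo^m$ with $\mu(S)\le2^{-C(d_1+d_2)}$, there are sets $\cE^S$, $\cE^S_x$ and $\cE^S_{x,y_1}$, of sizes at most $2^{\zeta N}$, $2^{\delta d_1}$ and $2^{\delta d_2}$ respectively, such that
\[
\WCond(x,y_1,y_2)\in S\quad\Longrightarrow\quad x\in\cE^S\ \text{ or }\ y_1\in\cE^S_x\ \text{ or }\ y_2\in\cE^S_{x,y_1}.
\]
\end{lemma}

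We prove this in Section~\ref{sec:wcond}. We first show how the two lemmas give the theorem.

\subsection{Constructing the Condenser}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\ell n$ and $\zeta=\eta/4$, and view $\X$ as an oNOBF source on $N$ bits. If $C\log(N/\eps)\ge N$ there is nothing to prove. So assume $\log(N/\eps)<N/C$, which in particular gives $N>C$.

Let $\B$ consist of the last $\lceil(1/2-\gamma+\zeta)N\rceil$ bits of $\X$, and let $\A$ be the rest. At most $(1/2-\gamma)N$ bits are bad. Hence $\B$ has at least $\zeta N$ good bits, and $\A$ has at least $(2\gamma-\zeta)N-1\ge(2\gamma-2\zeta)N\ge\zeta N$ good bits. By Fact~\ref{fact:restrict},
\begin{equation}\label{eq:entA}
\minH(\A)\ge(2\gamma-2\zeta)N.
\end{equation}

\paragraph{The construction.}
Let $C_1$ be the constant of Lemma~\ref{lem:seed} for $(\gamma,\zeta)$. Put $\delta=1/(2C_1)$, and let $C_2$ be the constant of Lemma~\ref{lem:wcond} for $(\zeta,\delta)$. Set
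\[
m_0=\lfloor N/C_2\rfloor,\qquad R=\lceil m/m_0\rceil\le2C_2,\qquad k_0=\lceil(C_1+C_2)\log(N/\eps)\rceil .
\]
For $1\le i\le2R$, let $k_i=(4C_1)^ik_0$ and $d_i=C_1k_i$. All of these are $O(\log(N/\eps))$, with constants that do not depend on $C$. Taking $C$ large therefore ensures that $k_i\le N/C_1$, $d_i\le m_0/C_2$ and $k_0\le\zeta N$. So both lemmas apply, and we define
\[
\Y_i=\Seed_{k_i}(\X)\in\zo^{d_i},\qquad \Z_r=\WCond_r(\A,\Y_{2r-1},\Y_{2r})\in\zo^{m_0}\quad(1\le r\le R).
\]
Here $\WCond_r$ is the function of Lemma~\ref{lem:wcond} with seed lengths $d_{2r-1},d_{2r}$, and $\A$ is padded with zeros to $N$ bits. The condenser outputs the first $m$ bits of $\Z=(\Z_1,\dots,\Z_R)$.

\paragraph{Each seed is unpredictable given the earlier ones.}
The seeds $\Y_{<i}$ have total length at most $2C_1k_{i-1}=k_i/2$. Consider any sets $T_{a,y_{<i}}$ of size at most $2^{\delta d_i}=2^{k_i/2}$. For each $a$, their union over $y_{<i}$ has size at most $2^{k_i}$. Lemma~\ref{lem:seed} then gives
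\begin{equation}\label{eq:seeds}
\Pr[\Y_i\in T_{\A,\Y_{<i}}]\le2^{-k_i}\le2^{-k_0}.
\end{equation}

\paragraph{The output avoids sparse sets.}
Let $\Delta_r=C_2(d_{2r-1}+d_{2r})$ and $\Delta=1+\sum_r\Delta_r=O(\log(N/\eps))$. Fix $S\subseteq\zo^{Rm_0}$ with $\mu(S)\le2^{-\Delta}$. Let $q(z_1,\dots,z_r)$ be the probability that a uniform completion of $(z_1,\dots,z_r)$ lies in $S$, and define
\[
S(z_{<r})=\{z_r: q(z_{<r},z_r)>2^{\Delta_r}q(z_{<r})\}.
\]
By Markov's inequality, $\mu(S(z_{<r}))\le2^{-\Delta_r}$. If $z_r\notin S(z_{<r})$ for every $r$, then $q(z)\le2^{\Delta-1}\mu(S)<1$, so $z\notin S$. It therefore suffices to bound $\Pr[\Z_r\in S(\Z_{<r})]$ for each $r$. By Lemma~\ref{lem:wcond}, this event implies one of
\[
\A\in\cE^{S(\Z_{<r})},\qquad \Y_{2r-1}\in\cE^{S(\Z_{<r})}_{\A},\qquad \Y_{2r}\in\cE^{S(\Z_{<r})}_{\A,\Y_{2r-1}}.
\]
The string $\Z_{<r}$ has $(r-1)m_0\le m\le(2\gamma-4\zeta)N$ bits. So the first event places $\A$ in a fixed set of size at most $2^{(2\gamma-3\zeta)N}$, and by \eqref{eq:entA} it has probability at most $2^{-\zeta N}\le2^{-k_0}$. Since $\Z_{<r}$ is a function of $(\A,\Y_{<2r-1})$, each of the other two events has probability at most $2^{-k_0}$ by \eqref{eq:seeds}. Altogether,
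\[
\Pr[\Z\in S]\le3R\,2^{-k_0}\le3R\eps/N\le\eps .
\]
A condition on the first $m$ bits of $\Z$ is a condition on $\Z$ of the same density. Fact~\ref{fact:tests} now gives $\sminH(\Cond(\X))\ge m-\Delta$.
\end{proof}

\subsection{Constructing $\Seed$}\label{sec:seed}

The seed is built from the following object.

\begin{definition}
A function $f$ on $\zo^N$ is a \emph{$(\gamma,k)$-compressor} if $\minH(f(\X))\ge k$ for every oNOBF source $\X$ with at least $(1/2+\gamma)N$ good bits.
\end{definition}

\begin{lemma}\label{lem:comp}
For every constant $0<\gamma\le1/2$ there is a constant $C$ such that, for all integers $k$ with $C\log N\le k\le N/C$, there is an explicit $(\gamma,k)$-compressor $\zo^N\to\zo^{Ck}$.
\end{lemma}

We prove this in Section~\ref{sec:comp}. To use it, observe that at least one of $\A$ and $\B$ has a good majority. In the second case we compress $\B$ directly. In the first case we compress $\A$ and use the result to select a committee in $\B$.

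\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Let $C_0$ be the constant of Lemma~\ref{lem:comp}. For $C$ large, that lemma gives $(\gamma,3k)$-compressors $F_1$ on $N_1$ bits and $F_2$ on $N_2$ bits, each with $t=3C_0k$ output bits. Pad $\B$ with zeros to length $w$, the least power of two that is at least $N_2$. At least a $\zeta/2$ fraction of the padded string is good.

Let $c$ be the constant of Lemma~\ref{lem:samp}(2) for $\delta=1/(3C_0)$ and $\theta=\zeta/4$. Let $D=O(k)$ be the least power of two that is at least $\max\{ct,12k/\zeta\}$. For $C$ large we have $D\le w$ and $\log w\le k/2$, so there is an explicit $(k,\zeta/4)$-sampler $\Samp:\zo^t\to\binom{[w]}{D}$. Define
\[
\Seed_k(\A,\B)=\big(F_2(\B),\ \B_{\Samp(F_1(\A))}\big),
\]
padded with zeros to $Ck$ bits.

Suppose that at least a $1/2+\gamma$ fraction of the original $N_2$ bits of $\B$ is good. By Fact~\ref{fact:restrict}, $F_2(\B)$ has min-entropy at least $3k$ under every fixing of $\A$. Hence $\Pr[\Seed_k(\X)\in T_{\A}]\le2^{-2k}$.

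Otherwise, at least a $1/2+\gamma$ fraction of $\A$ is good, and $\minH(F_1(\A))\ge3k$. The probability that $F_1(\A)$ fails for the good set of the padded $\B$ is then at most $2^{-2k}$. Under any fixing of $\A$ for which it does not fail, the committee is a fixed set with at least $\zeta D/4\ge3k$ good positions. By Fact~\ref{fact:restrict}, the seed then has min-entropy at least $3k$. Hence $\Pr[\Seed_k(\X)\in T_{\A}]\le2\cdot2^{-2k}\le2^{-k}$.
\end{proof}

\subsection{Constructing the Compressor}\label{sec:comp}

We use two ways of extending a compressor to longer inputs. For a function $f$ on $L$ bits, let $f^h$ apply $f$ to each of $h$ consecutive groups of $L$ bits.

\begin{lemma}\label{lem:product}
If $f$ is a $(\gamma/2,k)$-compressor, then $f^h$ is a $(\gamma,\gamma hk)$-compressor.
\end{lemma}
\begin{proof}
Let $\varphi$ be the fraction of groups in which at least a $1/2+\gamma/2$ fraction of the bits is good. Then $1/2+\gamma\le\varphi+(1-\varphi)(1/2+\gamma/2)\le1/2+\gamma/2+\varphi/2$, so $\varphi\ge\gamma$. By Fact~\ref{fact:restrict}, the output on each such group takes any given value with probability at most $2^{-k}$, conditioned on all earlier bits. Multiplying these bounds proves the lemma.
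\end{proof}

In Lemma~\ref{lem:product} the output grows in proportion to the input. The next lemma lengthens the input arbitrarily while the output grows by only a constant factor.

\begin{lemma}[Main Lemma]\label{lem:chain}
Let $0<\gamma\le1/2$ and $k\ge0$. Let $K$ and $D$ be powers of two with $8/\gamma\le K\le D\le\gamma N/2$. Suppose we are given
\begin{enumerate}
\item a $(\gamma/8,2k)$-compressor $f:\zo^D\to\zo^s$, and
\item for every power of two $w$ with $D\le w\le N$, a $(k,\gamma/8)$-sampler $\Samp_w:\zo^{Ks}\to\binom{[w]}{D}$.
\end{enumerate}
Then there is a $(\gamma,k-\log\log N)$-compressor on $N$ bits with at most $(2K^2/\gamma)s$ output bits. It is explicit if $f$ and the samplers are.
\end{lemma}

\begin{proof}
For $j\ge-1$ let $w_j=DK^j$. Let $J\ge0$ be the largest index with $w_J\le\gamma N/2$, and note that $J+1\le\log N$. For $0\le j\le J$, a \emph{window of level $j$} is an interval $(a,a+w_j]\subseteq[N]$ in which $a$ is a multiple of $w_{j-1}$.

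\paragraph{The construction.}
On input $x$, we give each window $W$ a label $\lab(W)\in\zo^s$. At level $0$, let $\lab(W)=f(x_W)$.

Now let $W=(a,a+w_j]$ have level $j\ge1$. Its \emph{parents} are the $K$ intervals of length $w_{j-1}$ with right endpoints
\[
a,\quad a-w_{j-2},\quad\dots,\quad a-(K-1)w_{j-2}.
\]
Each parent is a window of level $j-1$, unless it is not contained in $[N]$, in which case we give it the label $0^s$. Let $u(W)\in\zo^{Ks}$ be the concatenation of the parents' labels. Define the committee and the label of $W$ by
\[
P(W)=a+\Samp_{w_j}(u(W))\subseteq W,\qquad \lab(W)=f(x_{P(W)}).
\]
By induction, the label of a window depends only on the bits up to its right endpoint. In particular, $P(W)$ depends only on $x_1,\dots,x_a$.

The compressor outputs the labels of all windows of level $J$. Since $Kw_J>\gamma N/2$, there are at most $N/w_{J-1}\le2K^2/\gamma$ of them. Computing all labels takes at most $N\log N$ evaluations of $f$ and of the samplers.

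\paragraph{The analysis.}
Fix an oNOBF source $\X$ with good set $G$, where $|G|\ge(1/2+\gamma)N$.

\begin{claim}\label{claim:chain}
There are windows $W_0,\dots,W_J$, depending only on $G$, such that $W_j$ has level $j$, $|G\cap W_j|\ge(1/2+\gamma/4)w_j$, and $W_{j-1}$ is a parent of $W_j$ for $j\ge1$.
\end{claim}

\begin{proof}
For $0\le i\le N$ let $\phi(i)=|G\cap(0,i]|-(1/2+\gamma/2)i$, and let $p$ minimize $\phi$. Then
\begin{equation}\label{eq:sun}
|G\cap(p,i]|\ge(1/2+\gamma/2)(i-p)\qquad\text{for all }p\le i\le N.
\end{equation}
We have $\phi(p)\le\phi(0)=0$ and $\phi(N)\ge\gamma N/2$, and $\phi$ increases by at most $1/2$ per step. So $N-p\ge\gamma N$.

Let $a_0$ be the least multiple of $w_{-1}$ that is at least $p$. For $j\ge1$, let $a_j$ be the least multiple of $w_{j-1}$ that is at least $a_{j-1}+w_{j-1}$. Put $W_j=(a_j,a_j+w_j]$. Since $a_j-a_{j-1}<2w_{j-1}$,
\[
0\le a_j-p\le2(w_{-1}+\dots+w_{j-1})\le4w_{j-1}=4w_j/K.
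\]
Thus $a_j+w_j\le p+2w_j\le p+\gamma N\le N$, and $W_j$ is a window of level $j$. The right endpoint of $W_{j-1}$ is a multiple of $w_{j-2}$ that lies in $(a_j-w_{j-1},a_j]$, so $W_{j-1}$ is a parent of $W_j$. Finally, by \eqref{eq:sun},
\begin{align*}
|G\cap W_j|&\ge(1/2+\gamma/2)(a_j+w_j-p)-(a_j-p)\\
&\ge(1/2+\gamma/2)w_j-(a_j-p)/2\\
&\ge(1/2+\gamma/2-2/K)w_j\ \ge\ (1/2+\gamma/4)w_j.\qedhere
\end{align*}
\end{proof}

We now show by induction on $j$ that, on input $\X$,
\begin{equation}\label{eq:induct}
\Pr[\lab(W_j)\in T]\le(j+1)2^{-k}\qquad\text{for every }T\subseteq\zo^s\text{ with }|T|\le2^k.
\end{equation}
For $j=0$, Fact~\ref{fact:restrict} and Claim~\ref{claim:chain} give $\minH(\lab(W_0))\ge2k$, which suffices.

Let $j\ge1$. At most $2^k$ seeds of $\Samp_{w_j}$ fail for the good positions of $W_j$. The label of $W_{j-1}$ occupies a fixed set of $s$ coordinates of $u(W_j)$. Projecting the failing seeds onto these coordinates gives a fixed set of at most $2^k$ strings. By the induction hypothesis, $u(W_j)$ therefore fails with probability at most $j2^{-k}$.

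Condition on any fixing of $\X_1,\dots,\X_{a_j}$ under which $u(W_j)$ does not fail. Then $P(W_j)$ is a fixed subset of $W_j$ with at least $(1/2+\gamma/8)D$ good positions. By Fact~\ref{fact:restrict} and the assumption on $f$, the label of $W_j$ has min-entropy at least $2k$, and so it lies in $T$ with probability at most $2^{-k}$. This proves \eqref{eq:induct}.

The output contains $\lab(W_J)$ in a fixed position. Applying \eqref{eq:induct} to singletons shows that the output has min-entropy at least $k-\log(J+1)\ge k-\log\log N$.
\end{proof}

We apply the Main Lemma twice. The first application gives compressors whose entropy rate is independent of the factor by which they shrink the input.

\begin{lemma}\label{lem:inner}
For every $0<\gamma\le1/2$ there is $\delta\in(0,1)$ such that, for every $\Lambda$, there are powers of two $L$ and $t$ with $L\ge\Lambda t$, and a $(\gamma,\delta t)$-compressor $\zo^L\to\zo^t$.
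\end{lemma}
\begin{proof}
Fix powers of two $K\ge8/\gamma$ and $b\ge64K/\gamma^2$. Consider the majority function on $b$ bits, with ties broken arbitrarily. If more than $b/2$ bits are good, then for each $v\in\zo$ all good bits equal $v$ with probability at least $2^{-b}$, and in that case the output is $v$. So each output has probability at most $1-2^{-b}\le2^{-2^{-b}}$. Thus majority is a $(\gamma/16,2^{-b})$-compressor.

Let $L$ be a large power of two and $k=\log L$. Let $s$ be the least power of two that is at least $16\cdot2^bk/\gamma$, and put $D=bs$. By Lemma~\ref{lem:product}, taking majorities of $s$ groups is a $(\gamma/8,2k)$-compressor $\zo^D\to\zo^s$. Since $D\ge Ks/(\gamma/8)^2$, Lemma~\ref{lem:samp}(1) supplies the samplers required by Lemma~\ref{lem:chain} with $N=L$. Also $K\le D\le\gamma L/2$ for large $L$.

We obtain a compressor on $L$ bits with min-entropy at least $k-\log k\ge k/2$. After padding to a power of two, its output length $t$ is at most $k$ times a constant depending only on $\gamma$. This determines $\delta$, and $L/t\to\infty$ as $L\to\infty$.
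\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
We choose constants in the following order.
\begin{enumerate}
\item Fix a power of two $K\ge8/\gamma$, and let $\delta_0$ be given by Lemma~\ref{lem:inner} for $\gamma/16$.
\item Let $c$ be given by Lemma~\ref{lem:samp}(2) for $\delta_1=\gamma\delta_0/(16K)$ and $\theta=\gamma/8$.
\item Let $f_0:\zo^L\to\zo^t$ be a $(\gamma/16,\delta_0t)$-compressor given by Lemma~\ref{lem:inner} for $\Lambda=cK$.
\end{enumerate}
The function $f_0$ is a finite table that depends only on $\gamma$.

Let $h$ be the least power of two for which $k':=\gamma\delta_0ht/16\ge2k$. Put $s=ht$ and $D=hL$, both of which are $\Theta(k)$. By Lemma~\ref{lem:product}, $f_0^h:\zo^D\to\zo^s$ is an explicit $(\gamma/8,2k')$-compressor. We have $\delta_1Ks=k'$, $D\ge cKs$ and $\log N\le k'/2$. So Lemma~\ref{lem:samp}(2) gives explicit $(k',\gamma/8)$-samplers $\zo^{Ks}\to\binom{[w]}{D}$ for all powers of two $w$ with $D\le w\le N$.

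For $C$ large, $K\le D\le\gamma N/2$. Lemma~\ref{lem:chain} then yields an explicit compressor with $O(k)$ output bits and min-entropy at least $k'-\log\log N\ge k$. We pad its output to $Ck$ bits.
\end{proof}

\subsection{Constructing $\WCond$}\label{sec:wcond}

\begin{proof}[Proof of Lemma~\ref{lem:wcond}]
Put $\theta=\zeta/4$. For $i=1,2$, let $\Gamma_i:\zo^{d_i}\times[K]\to\zo^{e_i}$ be given by Lemma~\ref{lem:raz} for $(\delta,\theta)$, and write $\eps_i=2^{-\alpha e_i}$. Let $p=\lceil N/K\rceil$, and let $m_j=8\cdot4^{K-j}m$ for $j\in[K]$. Then
\begin{equation}\label{eq:lengths}
\sum_{i>j}m_i\le m_j/3\qquad\text{and}\qquad 2m\le m_j/4 .
\end{equation}
Since $K$ is constant and $e_i=\Theta(d_i)$, taking $C$ large ensures that
\begin{equation}\label{eq:consts}
2m_1K+2K\le\zeta N/2,\qquad e_1,e_2\ge(\log N)/\alpha,\qquad 2^{-m}\le\eps_1,\qquad 2^{-(C-1)(d_1+d_2)}\le\eps_2 .
\end{equation}

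\paragraph{The construction.}
By \eqref{eq:lengths} and \eqref{eq:consts}, Lemma~\ref{lem:guv} provides functions
\[
E_j:\zo^p\times\zo^{e_1}\to\zo^{m_j},\qquad E'_j:\zo^{m_j}\times\zo^{e_2}\to\zo^m .
\]
Pad $x$ with zeros and cut it into $p$-bit pieces $x_1,\dots,x_K$. Define
\[
w_j=E_j(x_j,\Gamma_1(y_1,j)),\qquad z_j=E'_j(w_j,\Gamma_2(y_2,j)),\qquad \WCond(x,y_1,y_2)=z_1\oplus\dots\oplus z_K .
\]

\paragraph{Pulling back the test.}
Fix $S$ with $\mu(S)\le2^{-C(d_1+d_2)}$. For each $j\in[K]$ and each value of $x_{<j}$, we define three kinds of sets.

First, for $v=(v_i)_{i>j}$ with $v_i\in\zo^{m_i}$, let
\[
S_j(x_{<j},v)=\bigcup_{y_1,y_2}\Big(S\oplus\bigoplus_{i<j}z_i(x_i,y_1,y_2)\oplus\bigoplus_{i>j}E'_i(v_i,\Gamma_2(y_2,i))\Big).
\]
This is a union of $2^{d_1+d_2}$ translates of $S$, so it has density at most $\eps_2$ by \eqref{eq:consts}. For every input $(x,y_1,y_2)$ and every $j$,
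\begin{equation}\label{eq:hit}
\WCond(x,y_1,y_2)\in S\quad\Longrightarrow\quad z_j\in S_j(x_{<j},w_{>j}).
\end{equation}

Second, let $V_j(x_{<j})$ be the set of $w\in\zo^{m_j}$ such that, for some $v$,
\[
\Pr_\sigma[E'_j(w,\sigma)\in S_j(x_{<j},v)]>2\eps_2 .
\]
By Lemma~\ref{lem:guv}, each $v$ contributes at most $2^{2m}$ strings. By \eqref{eq:lengths}, $|V_j(x_{<j})|\le2^{m_j/3+m_j/4}$. Its density is therefore at most $2^{-5m_j/12}\le2^{-m}\le\eps_1$.

Third, let $Q_j(x_{<j})$ be the set of $\xi\in\zo^p$ with $\Pr_\sigma[E_j(\xi,\sigma)\in V_j(x_{<j})]>2\eps_1$. By Lemma~\ref{lem:guv}, $|Q_j(x_{<j})|\le2^{2m_j}\le2^{2m_1}$.

\paragraph{Exceptional sources.}
Let $I(x)=\{j:x_j\notin Q_j(x_{<j})\}$ and $\cE^S=\{x:|I(x)|\le2\theta K\}$. To count $\cE^S$, choose the set $I(x)$ and then choose the pieces of $x$ from left to right. A piece with index in $I(x)$ has at most $2^p$ possible values, and any other piece has at most $2^{2m_1}$. By \eqref{eq:consts},
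\[
\log|\cE^S|\le K+2\theta Kp+2m_1K\le K+\tfrac{\zeta}{2}(N+K)+2m_1K\le\zeta N .
\]

\paragraph{Exceptional first seeds.}
For each $x$, let
\[
T_1(x)=\bigcup_{j\in I(x)}\{\sigma:E_j(x_j,\sigma)\in V_j(x_{<j})\}.
\]
By the definition of $I(x)$, this set has density at most $2K\eps_1$. Let $\cE^S_x$ consist of the $y_1$ for which $\Gamma_1(y_1,j)\in T_1(x)$ for more than $\theta K$ indices $j$. By Lemma~\ref{lem:raz}, $|\cE^S_x|\le2^{\delta d_1}$.

\paragraph{Exceptional second seeds.}
Fix $x$ and $y_1$, which determine $w_1,\dots,w_K$. Let $I(x,y_1)=\{j\in I(x):\Gamma_1(y_1,j)\notin T_1(x)\}$. Every $j\in I(x,y_1)$ satisfies $w_j\notin V_j(x_{<j})$. Hence
\[
T_2(x,y_1)=\bigcup_{j\in I(x,y_1)}\{\sigma:E'_j(w_j,\sigma)\in S_j(x_{<j},w_{>j})\}
\]
has density at most $2K\eps_2$. Let $\cE^S_{x,y_1}$ consist of the $y_2$ for which $\Gamma_2(y_2,j)\in T_2(x,y_1)$ for more than $\theta K$ indices $j$. By Lemma~\ref{lem:raz}, $|\cE^S_{x,y_1}|\le2^{\delta d_2}$.

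\medskip
Finally, suppose that none of $x,y_1,y_2$ is exceptional. Then $|I(x)|>2\theta K$, so $|I(x,y_1)|>\theta K$, and so some $j\in I(x,y_1)$ has $\Gamma_2(y_2,j)\notin T_2(x,y_1)$. For this $j$ we have $z_j\notin S_j(x_{<j},w_{>j})$. By \eqref{eq:hit}, $\WCond(x,y_1,y_2)\notin S$.
\end{proof}

\section{Lower Bounds on Output Length and Entropy Gap}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $1\le b\le\ell$ be an integer and $\Delta\ge0$. Let $\Cond:(\zo^n)^\ell\to\zo^m$ be a condenser with gap $\Delta$ and error $\eps<1$ for uniform $(\ell-b,\ell,n)$-oNOSF sources.
\begin{enumerate}
\item If $b\le\ell/2$ and $\eps\le1/8$, then $m\le(\ell-2b)n+2\Delta+6$.
\item If $r\ge3$ is an integer, $b\ge\ell/r$ and $\eps\le1/(8r)$, then $\Delta\ge\frac14\log^{(r-2)}m-\log r-4$ whenever the iterated logarithm is defined.
\item If $b\ge\ell/3$ and $\eps\ge2^{-m}$, then $\Delta\ge\frac13\log(1/\eps)-2$.
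\end{enumerate}
\end{theorem}

Item 2 with $r=3$ and item 3 together give $\Delta\ge\Omega(\log(m/\eps))-O(1)$ for $b\ge\ell/3$ and $2^{-m}\le\eps\le1/24$. The case $b=\ell/2$ of item 1 recovers the rate-$1/2$ barrier of \cite{CGR24}. Item 3 follows from the sampling bound of Goldreich, Goldwasser and Linial \cite{GGL98}, and we include a proof for completeness.

Let $\U$ be a uniform input. We say that $\Cond$ has \emph{lists of size $D$ and loss $\lambda$ at time $i$} if there are sets $L(u)\subseteq\zo^m$ of size at most $D$, one for each $u\in(\zo^n)^i$, such that
\[
\Pr[\Cond(\U)\notin L(\U_1,\dots,\U_i)]\le\lambda .
\]
At time $\ell$ there are lists of size $1$ and loss $0$. The first lemma moves lists back in time, and the second turns them into a bound on $m$.

\begin{lemma}\label{lem:back}
Let $M,D\ge1$ be integers and $\tau=\eps+2^\Delta/M$. If $\Cond$ has lists of size $D$ and loss $\lambda$ at time $i$, then it has lists of size $DM^D$ and loss $\lambda+2\tau$ at time $i'=\max\{i-b,0\}$.
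\end{lemma}
\begin{proof}
Fix a value $u$ of the first $i'$ blocks, and let $v$ range over the values of blocks $i'+1,\dots,i$. Let $P_{u,v}$ be the distribution of the output when the input begins with $(u,v)$ and continues uniformly.

Start with $H_0=\varnothing$. For $t=1,\dots,M^D$, choose $v_t$ to maximize $P_{u,v}(L(u,v)\setminus H_{t-1})$ over $v$, and put
\[
R_t=L(u,v_t)\setminus H_{t-1},\qquad H_t=H_{t-1}\cup R_t .
\]
The new list is $L'(u)=H_{M^D}$, which has size at most $DM^D$. Define $a(u)=\max_vP_{u,v}(L(u,v)\setminus L'(u))$. The new lists have loss at most $\lambda+\E_u a(u)$, so it remains to show that $\E_ua(u)\le2\tau$.

The sets $R_t$ are disjoint and have size at most $D$. By the greedy choice, $P_{u,v_t}(R_t)\ge a(u)$ for every $t$. Choose $S\subseteq\zo^m$ by including each string independently with probability $1/M$. For every $u$, the probability that $S$ contains none of the $R_t$ is at most $(1-M^{-D})^{M^D}<1/2$. Hence
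\[
\E_S\max_vP_{u,v}(S)\ge a(u)/2 .
\]
For each $S$, let $\X_S$ be the source in which blocks $i'+1,\dots,i$ are bad and take the value $v$ maximizing $P_{u,v}(S)$, and all other blocks are uniform. By Fact~\ref{fact:tests},
\[
\tfrac12\E_ua(u)\le\E_S\Pr[\Cond(\X_S)\in S]\le\eps+2^\Delta\E_S\mu(S)=\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finish}
If $\Cond$ has lists of size $D$ and loss $\lambda$ at time $i$, and $\lambda+\eps\le3/4$, then
\[
m\le n\max\{i-b,0\}+\log D+\Delta+2 .
\]
\end{lemma}
\begin{proof}
Fix the first $\min\{i,b\}$ blocks to a value under which the conditional loss is at most $\lambda$, and leave the other blocks uniform. This source has at most $b$ bad blocks. Let $S$ be the union of the lists consistent with the fixing, so that $|S|\le2^{n\max\{i-b,0\}}D$. The output lies in $S$ with probability at least $1-\lambda$. By Fact~\ref{fact:tests}, $2^{\Delta-m}|S|\ge1-\lambda-\eps\ge1/4$.
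\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Item 1.} Take $M=\lceil2^{\Delta+3}\rceil\le2^{\Delta+4}$, so that $\tau\le1/4$. One application of Lemma~\ref{lem:back} gives lists of size $M$ and loss $1/2$ at time $\ell-b$. Lemma~\ref{lem:finish} gives the bound.

\emph{Item 2.} Take $M=\lceil8r2^\Delta\rceil$, so that $\tau\le1/(4r)$ and $\Delta+2\le\log M\le\Delta+\log r+4$. Apply Lemma~\ref{lem:back} $r-1$ times. This gives lists of size $D_{r-1}$ and loss at most $1/2$ at a time $i\le b$, where $D_1=M$ and $D_{j+1}=D_jM^{D_j}$.

Write $h_j=4\log D_j$. By Lemma~\ref{lem:finish}, $m\le\log D_{r-1}+\Delta+2\le h_{r-1}$. Since $D_j\ge M\ge24$,
\[
h_{j+1}\le4(D_j+1)\log D_j\le D_j^4=2^{h_j}.
\]
Therefore $\log^{(r-2)}m\le h_1\le4(\Delta+\log r+4)$.

\emph{Item 3.} Let $t=\lfloor\log(1/\eps)\rfloor\le m$, and let $S$ consist of the $2^{m-t}$ most likely values of $\Cond(\U)$. Then $\Pr[\Cond(\U)\in S]\ge2^{-t}$. Cut the input into three consecutive groups $x_1,x_2,x_3$ of at most $b$ blocks each. With $x_2$ and $x_3$ uniform, define
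\begin{align*}
q_1(x_1)&=\Pr_{x_2,x_3}[\Cond(x)\in S],\\
q_2(x_1)&=\max_{x_2}\Pr_{x_3}[\Cond(x)\in S],\\
q_3(x_1)&=\Pr_{x_2}[\exists x_3:\Cond(x)\in S].
\end{align*}
An adversary controlling the first, second or third group can hit $S$ with probability $\nu_1=\max q_1$, $\nu_2=\E q_2$ or $\nu_3=\E q_3$, respectively. Since $q_1\le q_2q_3$ pointwise, the Cauchy--Schwarz inequality gives
\[
2^{-t}\le\E q_1\le\sqrt{\nu_1}\,\E\sqrt{q_2q_3}\le\sqrt{\nu_1\nu_2\nu_3}.
\]
So some $\nu_i$ is at least $2^{-2t/3}$. By Fact~\ref{fact:tests}, $2^{-2t/3}\le\eps+2^{\Delta-t}\le2^{\Delta+1-t}$. Hence $\Delta\ge t/3-1$, which implies the claim.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item When fewer than a third of the blocks are bad, our upper bound on the gap is logarithmic in the output length, while our lower bound is an iterated logarithm. What is the correct order?
\item The constant in Theorem~\ref{thm:main} grows very quickly as $\gamma$ and $\eta$ tend to $0$. Can it be made polynomial in $1/\gamma$ and $1/\eta$?
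\item Our compressor needs a good majority. What output entropy rates are possible for oNOBF sources when $g<\ell/2$?
\item We avoid the explicit seeded condenser with seed length $1\cdot\log(1/\eps)$ in the error that was requested in \cite{CGRS26}, and do not construct it. Does Lemma~\ref{lem:wcond} hold with a single seed?
\end{itemize}

\end{document}
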